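\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\def\H{\mathcal{H}}
\def\ep{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The covering radius of random points]{A Short Proof of the Asymptotics for the Covering Radius of Random Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznikov and Saff found the sharp asymptotics for the moments of the covering radius of $N$ independent uniform points on a sphere and, more generally, on an asymptotically flat or quasi-nice $s$-regular set. We give a short, self-contained proof of their theorem. It works directly from the definition of Hausdorff measure and uses neither rectifiability nor a density theorem. It also shows that the lower bound, with the same constant, holds on every compact metric space of positive and finite Hausdorff measure.
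\end{abstract}

\maketitle

\section{Introduction and Notation}

The aim of this note is to give a short derivation of the limiting behavior of the \emph{covering radius}
$$
\rho(X_N,\X):=\sup_{y\in\X}\min_j m(y,x_j)
$$
of independent random points $X_N=\{x_1,\ldots,x_N\}$ in a metric space $(\X,m)$. This quantity measures the largest hole left by the sample, and it controls the error in scattered data approximation and in set estimation.

The model case is the unit sphere $\mathbb{S}^d\subset\R^{d+1}$ with normalized surface measure. Confirming a conjecture of Brauchart et al., Reznikov and Saff \cite{RS} proved that
\begin{equation}\label{sphere}
\lim_{N\to\infty}\E\rho(X_N,\mathbb{S}^d)\left[\frac{N}{\log N}\right]^{1/d}
=\left(\frac{(d+1)\upsilon_{d+1}}{\upsilon_d}\right)^{1/d},
\end{equation}
where $\upsilon_d$ is the volume of the unit ball of $\R^d$. They deduced this from their main result \cite[Theorem 3.2]{RS}, restated below as Theorem \ref{RSthm}, which treats all moments on two classes of possibly nonsmooth sets. The hard half is the lower bound. Their proof of it applies the density theorem for rectifiable sets, makes the densities uniform by Egorov's theorem, shrinks a family of balls until their measures are equal, and then estimates an alternating inclusion--exclusion sum.

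For smooth spaces much more is known. Flatto and Newman \cite{FN} studied the number of random balls needed to cover a compact Riemannian manifold, and Janson \cite{J} found its limit law. Maehara \cite{M} obtained the threshold for random caps on $\mathbb{S}^2$. The closest later work is that of Penrose \cite[Section 6.1]{P}, whose general lemmas reduce strong laws for the covering radius to estimates of packing and covering numbers; see \cite{PY} for manifolds with boundary and \cite{P2} for exponential moment bounds. Penrose's lower bound is proved by Poissonization. Like that of \cite{RS}, it takes as input many disjoint balls \emph{each} of which has small measure. On a nonsmooth set, this is what the density theorem is used to supply.

Our main observation is that this input is unnecessary. By convexity, only the \emph{average} measure of the disjoint balls matters. For any maximal packing, the definition of Hausdorff measure bounds this average with the sharp constant, and it bounds the number of balls as well. So there is no need to select good centers or to adjust radii. For the upper bound we apply Markov's inequality to the measure of the uncovered set, which avoids constructing fine nets and counting their points near the exceptional set.

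The individual tools are classical. Counting empty cells is the usual approach to the coupon collector's problem; see \cite[Lemma 10]{KDZ} for a recent use with unsharp constants. Moments of the uncovered measure are a standard device in coverage theory \cite{H}, and tail bounds like \eqref{tail} appear in \cite{CGLM}. Inequality \eqref{haus} is a form of \cite[Lemma 1.7]{F}. We prove all of these in the form we need. What we have not found elsewhere is the use of \eqref{haus} in averaged form in this problem, and the resulting lower bound without regularity assumptions.

Section 2 states our results for metric spaces. Section 3 specializes them to Euclidean space and recovers the theorem of \cite{RS}. Section 4 contains two probability inequalities, and Section 5 contains the proofs. The proof of the main theorem consists of Section 4 and Sections \ref{prelim}--\ref{moments}. The separate results of \cite{RS} on bodies with boundary and on the arcsine measure are not treated here.

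We use the following notation.
\begin{itemize}
\item $B(x,r)$ is the closed ball in the space under consideration. For $K\subset\R^d$ it is the intersection of $K$ with the closed Euclidean ball.
\item For real $s>0$ we put $\upsilon_s:=\pi^{s/2}/\Gamma(1+s/2)$ and
$$
\H_{s,\delta}(E):=\inf\Big\{\upsilon_s\sum_i\Big(\frac{\diam E_i}{2}\Big)^s\colon E\subset\bigcup_iE_i,\ \diam E_i\leqslant\delta\Big\}.
$$
As $\delta\downarrow0$, these subadditive set functions increase to the Hausdorff measure $\H_s$. This is the normalization of \cite{RS}.
\item The points of $X_N$ are independent, and their common law is a Borel probability measure $\mu$. We write $\rho_N$ for their covering radius.
\end{itemize}

\section{Main Results for Metric Spaces}

Let $s>0$ and let $K$ be a compact metric space with $0<\H_s(K)<\infty$. Take $\mu=\H_s/\H_s(K)$ and, for $N\geqslant3$, set
$$
r_N:=\left(\frac{\H_s(K)}{\upsilon_s}\cdot\frac{\log N}{N}\right)^{1/s},\qquad Z_N:=\frac{\rho(X_N,K)}{r_N}.
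$$

\begin{theorem}\label{main}
\textup{(a)} With no further assumption on $K$, for every fixed $t\in(0,1)$,
$$
\P(Z_N\leqslant t)\leqslant N^{t^s-1+o(1)},\qquad N\to\infty.
$$
\textup{(b)} Suppose in addition that
\begin{enumerate}[label={\upshape(\Alph*)}]
\item there are $c,r_0>0$ with $\H_s(B(x,r))\geqslant cr^s$ for all $x\in K$ and $r<r_0$;
\item for each $\theta\in(0,1)$, the set
$$
E_\theta(r):=\{x\in K\colon \H_s(B(x,r))<\theta\upsilon_sr^s\}
$$
satisfies $\H_s(E_\theta(r))=O(r^s)$ as $r\to0^+$.
\end{enumerate}
Then $Z_N\to1$ in probability, and $\E[Z_N^p]\to1$ for every $p>0$.
\end{theorem}

The same two inequalities that prove this theorem give the order-of-magnitude estimates of \cite[Theorems 2.1 and 2.2]{RS} for general measures. These are not needed for Theorem \ref{main}.

\begin{theorem}\label{order}
Let $\mu$ be a Borel probability measure on a separable metric space $\X$. Let $\Phi$ be continuous and strictly increasing on $(0,\infty)$ with $\Phi(0^+)=0$, and put $R_\alpha:=\Phi^{-1}(\alpha\log N/N)$.
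\begin{enumerate}[label={\upshape(\alph*)}]
\item Suppose $\mu(B(x,r))\geqslant\Phi(r)$ for all $x\in\X$ and $r<r_0$. Then
$$\P(\rho_N>2R_\alpha)\leqslant N^{1-\alpha}$$
whenever $\alpha\geqslant1$, $N\geqslant3$ and $R_\alpha<r_0$. If also $\Phi(r)\leqslant r^\sigma$ for some $\sigma>0$ and all small $r$, then $\E\rho_N\leqslant3R_{2+1/\sigma}$ for large $N$.
\item Suppose that, for all small $r$, we have $\Phi(2r)\leqslant C\Phi(r)$ and $\mu(B(x,r))\leqslant\Phi(r)$ for every $x$ in a fixed set $\X_1$ of positive measure. Then for each $\alpha\in(0,1)$ we have $\P(\rho_N>R_\alpha)\to1$, and hence $\E\rho_N\geqslant(1-o(1))R_\alpha$.
\end{enumerate}
\end{theorem}

\section{Covering Radii for Subsets of Euclidean Space}

We recall the two classes of sets introduced in \cite{RS}.

\begin{defin}\label{classes}
Let $K\subset\R^d$ be nonempty and compact, and let $s\leqslant d$ be a positive integer. The set $K$ is \emph{asymptotically flat $s$-regular} if $r^{-s}\H_s(B(x,r))\to\upsilon_s$ as $r\to0^+$, uniformly in $x\in K$. It is \emph{quasi-nice $s$-regular} if there are $c,C,r_0>0$ and a finite set $T\subset K$ such that
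\begin{enumerate}[label={\upshape(\roman*)}]
\item $K$ is countably $s$-rectifiable;
\item $cr^s\leqslant\H_s(B(x,r))\leqslant Cr^s$ for all $x\in K$ and $r<r_0$;
\item $\H_s(B(y,r))\geqslant\upsilon_sr^s$ whenever $r<r_0$ and $y\in K\setminus\bigcup_{x\in T}B(x,r)$.
\end{enumerate}
\end{defin}

\begin{theorem}[Reznikov and Saff]\label{RSthm}
Let $K$ be asymptotically flat $s$-regular or quasi-nice $s$-regular, and let $\mu=\H_s/\H_s(K)$ on $K$. Then for every $p>0$,
\begin{equation}\label{asymp}
\lim_{N\to\infty}\E[\rho(X_N,K)^p]\left[\frac N{\log N}\right]^{p/s}=\left(\frac{\H_s(K)}{\upsilon_s}\right)^{p/s}.
\end{equation}
\end{theorem}

In \cite{RS} this is stated for $p\geqslant1$. Our proof does not use condition (i). The principal examples are the following.

\begin{corollary}\label{examples}
Formula \eqref{asymp} holds, and $Z_N\to1$ in probability, if $K\subset\R^d$ is a compact $s$-dimensional embedded $C^1$ submanifold without boundary, or if $s=1$ and $K$ is a rectifiable arc. In particular, \eqref{sphere} holds.
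\end{corollary}

\begin{remark}
The corollary contains \cite[Corollaries 3.3 and 3.4]{RS} and the limit formula of \cite[Corollary 3.6]{RS}. For arcs, the flexibility of (B) is useful, because the upper bound in (ii) can fail. For instance, the graph of $x^2\sin(x^{-3/2})$ over $[0,1]$ is rectifiable, but has length of order $r^{1/2}$ within distance $r$ of the origin.
\end{remark}

\section{Two auxiliary inequalities}

In this section $\mu$ is any Borel probability measure on a separable metric space $\X$.

\begin{lemma}\label{lower}
Let $B_1,\ldots,B_n$ be disjoint balls of radius $r$ whose average measure is at most $q<1$. Then
$$
\P(\rho_N\leqslant r)\leqslant\frac1{n(1-q)^N}.
$$
\end{lemma}

\begin{proof}
Let $q_i=\mu(B_i)$, and let $W$ be the number of these balls that miss $X_N$. By convexity,
$$
\lambda:=\E W=\sum_i(1-q_i)^N\geqslant n(1-q)^N.
$$
Since the balls are disjoint and $0\leqslant1-q_i-q_k\leqslant(1-q_i)(1-q_k)$ for $i\ne k$,
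$$
\E[W^2]=\lambda+\sum_{i\neq k}(1-q_i-q_k)^N\leqslant\lambda+\lambda^2.
$$
If $\rho_N\leqslant r$ then $W=0$, and Chebyshev's inequality gives $\P(W=0)\leqslant\operatorname{Var}(W)/\lambda^2\leqslant1/\lambda$.
\end{proof}

\begin{lemma}\label{upper}
If every ball of radius $\delta$ has measure at least $b>0$, then for every $r>0$,
$$
\P(\rho_N>r+\delta)\leqslant\frac1b\int_\X e^{-N\mu(B(y,r))}\,d\mu(y).
$$
\end{lemma}

\begin{proof}
Let $V$ be the set of points at distance greater than $r$ from $X_N$. If $\rho_N>r+\delta$, then $V$ contains a ball of radius $\delta$, so $\mu(V)\geqslant b$. By Markov's inequality this has probability at most $\E\mu(V)/b$. By Fubini's theorem,
$$
\E\mu(V)=\int_\X\big(1-\mu(B(y,r))\big)^N d\mu(y)\leqslant\int_\X e^{-N\mu(B(y,r))}\,d\mu(y).\qedhere
$$
\end{proof}

\section{Proofs}

\subsection{Normalization}\label{prelim}
Multiplying the metric by a constant changes neither $\mu$, nor $Z_N$, nor the validity of (A) and (B). In proving Theorem \ref{main} we may therefore assume that $\H_s(K)=\upsilon_s$. Then
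$$
\mu=\H_s/\upsilon_s,\qquad Nr_N^s=\log N.
$$

\subsection{Proof of Theorem \ref{main}: estimate from below}
Put $\mu_\delta:=\H_{s,\delta}/\upsilon_s$ and $\eta(r):=1-\mu_{2r}(K)$. By the definition of Hausdorff measure, $\mu_\delta\leqslant\mu$ and $\eta(r)\to0$ as $r\to0^+$. If $U$ is a union of $n$ balls of radius $r$, then
$$
1-\eta(r)\leqslant\mu_{2r}(U)+\mu_{2r}(K\setminus U)\leqslant nr^s+1-\mu(U),
$$
that is,
\begin{equation}\label{haus}
\mu(U)\leqslant nr^s+\eta(r).
\end{equation}

Let $\{y_1,\ldots,y_n\}\subset K$ be a maximal set with mutual distances greater than $2r$; it is finite by compactness. We apply \eqref{haus} twice. The balls $B(y_i,2r)$ cover $K$, so $1\leqslant n(2r)^s+\eta(2r)$. Thus, for small $r$,
$$
n\geqslant2^{-s-1}r^{-s}.
$$
The balls $B(y_i,r)$ are disjoint, so their average measure is at most
$$
r^s+\eta(r)/n\leqslant\big(1+2^{s+1}\eta(r)\big)r^s=:q.
$$

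Now take $r=tr_N$. Then $n\geqslant N^{1-o(1)}$. Also $q\to0$ and $Nq=(t^s+o(1))\log N$, so $(1-q)^N=N^{-t^s+o(1)}$. Lemma \ref{lower} yields
$$
\P(Z_N\leqslant t)\leqslant N^{t^s-1+o(1)},
$$
which is part (a). \hfill$\Box$

\subsection{Proof of Theorem \ref{main}: estimate from above}
Assume (A) and (B). After decreasing $c$, we have
\begin{equation}\label{reg}
\mu(B(x,r))\geqslant cr^s\qquad\text{for all }x\in K,\ 0<r\leqslant\diam K.
\end{equation}
Fix $t>1$, choose $u\in(1,t)$, and put $\theta=u^{-s}$. For large $N$, apply Lemma \ref{upper} with $r=ur_N$, $\delta=(t-u)r_N$ and $b=c\delta^s$.

Off $E_\theta(r)$ the integrand is at most $e^{-N\theta r^s}=1/N$. On $E_\theta(r)$, which has measure $O(r_N^s)$, it is at most $e^{-cNr^s}\leqslant N^{-c}$. Therefore
\begin{equation}\label{above}
\P(Z_N>t)\leqslant\frac{N^{-1}+O(r_N^s)N^{-c}}{c(t-u)^sr_N^s}=O\Big(\frac1{\log N}+N^{-c}\Big)\to0.
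\end{equation}
Together with part (a), this shows that $Z_N\to1$ in probability.

\subsection{Proof of Theorem \ref{main}: convergence of moments}\label{moments}
With $a:=2^{-s}c$, we claim that
\begin{equation}\label{tail}
\P(Z_N>t)\leqslant e^{1-at^s}\qquad\text{for all }t>0,\ N\geqslant3.
\end{equation}
This is trivial if $at^s<1$ or $tr_N>\diam K$. Otherwise, \eqref{reg} and Lemma \ref{upper} with $r=\delta=tr_N/2$ give
$$
\P(Z_N>t)\leqslant\frac{N^{1-at^s}}{at^s\log N}\leqslant e^{1-at^s}.
$$
By part (a) and \eqref{above}, $\P(Z_N>t)$ tends to $1$ for $t<1$ and to $0$ for $t>1$. In view of \eqref{tail}, dominated convergence applies, and
$$
\E[Z_N^p]=\int_0^\infty pt^{p-1}\,\P(Z_N>t)\,dt\longrightarrow\int_0^1pt^{p-1}\,dt=1.
$$
This completes the proof of Theorem \ref{main}. \hfill$\Box$

\subsection{Proof of Theorem \ref{RSthm}}
In both cases (A) holds, and compactness gives $0<\H_s(K)<\infty$. If $K$ is asymptotically flat, then $E_\theta(r)$ is empty for small $r$. If $K$ is quasi-nice, then $E_\theta(r)\subset\bigcup_{x\in T}B(x,r)$ by (iii), and this union has $\H_s$-measure at most $C\operatorname{card}(T)\,r^s$ by (ii). So (B) holds, and \eqref{asymp} is the statement $\E[Z_N^p]\to1$. \hfill$\Box$

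\subsection{Proof of Corollary \ref{examples}}
Let $K$ be a submanifold and fix $\ep>0$. Near each of its points, $K$ is the graph of an $\ep$-Lipschitz function over an open subset of the tangent plane. By compactness, $0<\H_s(K)<\infty$, and for all small $r$ and all $x\in K$ the ball $B(x,r)$ projects onto a set containing an $s$-dimensional disc of radius $r/(1+\ep)$. Orthogonal projections do not increase $\H_s$, so
$$
\H_s(B(x,r))\geqslant(1+\ep)^{-s}\upsilon_sr^s.
$$
Since $\ep$ is arbitrary, (A) and (B) hold. For \eqref{sphere}, recall that $\H_d(\mathbb{S}^d)=(d+1)\upsilon_{d+1}$.

Let $K$ be an arc with arclength parametrization $g\colon[0,L]\to K$. The ball $B(g(v),r)$ contains the subarc $g([v-r,v+r]\cap[0,L])$. For $r<L/2$ this subarc has length at least $r$, which gives (A). Its length is $2r=\upsilon_1r$ unless $v$ is within $r$ of $0$ or $L$. Hence $\H_1(E_\theta(r))\leqslant2r$, which gives (B). \hfill$\Box$

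\subsection{Proof of Theorem \ref{order}}
(a) The probability bound is Lemma \ref{upper} with $r=\delta=R_\alpha$ and $b=\alpha\log N/N$. The space $\X$ is bounded, since it contains only boundedly many disjoint balls of radius $r_0/2$. For $\alpha=2+1/\sigma$ and large $N$ we have $R_\alpha\geqslant\Phi(R_\alpha)^{1/\sigma}\geqslant N^{-1/\sigma}$, and so
$$
\E\rho_N\leqslant2R_\alpha+N^{-1-1/\sigma}\diam\X\leqslant3R_\alpha.
$$

(b) Let $N$ be large and $r=R_\alpha$. Choose points of $\X_1$ one at a time, at mutual distances greater than $2r$. Once $n$ points are chosen, another can be added as long as $n\Phi(2r)<\mu(\X_1)$. We thus obtain $n\geqslant\mu(\X_1)/(C\Phi(r))=N^{1-o(1)}$ disjoint balls of radius $r$, each of measure at most $q=\alpha\log N/N$. Lemma \ref{lower} gives $\P(\rho_N\leqslant r)\leqslant N^{\alpha-1+o(1)}\to0$. \hfill$\Box$

\end{document}
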